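\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\cH}{\mathcal{H}^{N-1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\te}{\theta}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{cap}

\title{Sharp stability in the double queen Dido's problem}
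\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a weighted isoperimetric problem in $\rn$ in which each of two half-spaces has its own density and its own volume constraint, and the hyperplane between them has a weight $\ga\ge0$. Cavallina, Henrot and Sakaguchi showed that the minimizers are pairs of spherical caps, and that their type changes at a threshold $\ga^\star$. We find the optimal quantitative form of this theorem, for all sets of finite perimeter and with constants independent of $\ga$. The least excess of energy at $L^1$ distance $a$ from the minimizers has order $a^2$ if $N=2$, $\ga=0$ or $\ga\ge\ga^\star$. In all other cases quadratic stability is false: the order is $a^2/\log(1/a)$ for $N=3$ and $a^{(N+1)/2}$ for $N\ge4$. In these cases we also compute the exact leading constant, which is governed by a contact problem of Hertz type.
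\end{abstract}

\section{Introduction and main result}

A set whose perimeter is close to that of a ball of the same volume must itself be close to a ball. The sharp form of this principle, proved by Fusco, Maggi and Pratelli \cite{FuMP} after the work of Fuglede \cite{Fug}, says that the excess of perimeter bounds the square of the $L^1$ distance from the nearest ball. The same quadratic law holds for Wulff shapes \cite{FiMP} and for a drop resting on a hyperplane \cite{KS,PP}. For balls and drops the excess also controls the oscillation of the normal \cite{FJ,CPP,HL}, and sharp estimates are available for double bubbles too \cite{CLM,Z}. Less is known when the space carries a discontinuous density. Ca\~nete, Miranda and Vittone \cite{CMV} described the isoperimetric sets of several piecewise constant densities. Cavallina, Henrot and Sakaguchi \cite{CHS} then classified the minimizers for two half-spaces with a weighted interface and a volume prescribed on each side. We know of no quantitative version of their theorem. Here we find the optimal one, and show that the quadratic law fails for a whole range of parameters.

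\medskip
We begin with the setting. Let $N\ge2$, write $x=(x_1,x_2,x'')$ with $x''\in\RR^{N-2}$, and put $\rn_\pm=\{\pm x_1>0\}$ and $\Sigma=\{x_1=0\}$. For a set $\Om$ of finite perimeter, let $\Om_\pm=\Om\cap\rn_\pm$ and let $A_\pm\subset\Sigma$ be the traces of $\Om_\pm$. Given $\rho_\pm,V_\pm>0$ and $\ga\ge0$, we call $\Om$ \emph{admissible} if $\rho_\pm|\Om_\pm|=V_\pm$. The problem is to minimize
\begin{equation}\label{F}
\cF(\Om)=\rho_-P(\Om,\rn_-)+\rho_+P(\Om,\rn_+)+\ga\,\cH(A_-\sd A_+)
\end{equation}
among admissible sets. Here $\cH(A_-\sd A_+)=\cH(\pa^*\Om\cap\Sigma)$. In \cite{CHS} this term is written with the topological boundary. That can only increase $\cF$, and it changes nothing for the minimizers or for our competitors, so our results hold under both conventions. By symmetry we assume $V_-/\rho_-\ge V_+/\rho_+$.

By the main theorem of \cite{CHS}, a minimizer consists of two spherical caps $K_\pm$, whose bases are balls in $\Sigma$ of radii $r_-\ge r_+$. There is a threshold $\ga^\star\ge0$ such that the bases coincide for $\ga\ge\ga^\star$ (type~I), while $r_->r_+$ for $0<\ga<\ga^\star$ (type~II). In the second case the small base may lie anywhere inside the large one. The gap $g=r_--r_+$ is comparable to $(\ga^\star-\ga)_+$. We define the deficit, the asymmetry and the stability function by
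\begin{gather*}
\delta(\Om)=\cF(\Om)-\min\cF,\qquad \cA(\Om)=\inf\{|\Om\sd\Om_0|:\ \Om_0\text{ is a minimizer}\},\\
\Theta_\ga(a)=\inf\{\delta(\Om):\ \Om\text{ is admissible and }\cA(\Om)\ge a\}.
\end{gather*}
The classification identifies the sets with $\delta=0$. Our aim is to determine $\Theta_\ga$. For $a>0$ and $0<\eps\le1$, set
\[
\eps_\ga(a)=\sqrt{\frac a{a+g}},\qquad
\capa(\eps)=\begin{cases}1&\text{if }N=2,\\ (1+\log(1/\eps))^{-1}&\text{if }N=3,\\ \eps^{N-3}&\text{if }N\ge4,\end{cases}
\]
and
\begin{equation}\label{Psi}
\Psi_\ga(a)=\min\big\{a^2\capa(\eps_\ga(a)),\ \ga\,a\,\eps_\ga(a)^{N-2}\big\}\quad\text{for }\ga>0,\qquad \Psi_0(a)=a^2,
\end{equation}
with $\Psi_\ga(0)=0$. Our first result, Theorem \ref{main1}, states that
\begin{equation}\label{twosided}
\delta(\Om)\ge c\,\Psi_\ga(\cA(\Om))\ \text{ for all admissible }\Om,\qquad \Theta_\ga(a)\le C\,\Psi_\ga(a)\ \text{ for }0<a\le a_0,
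\end{equation}
where $c,C,a_0>0$ do not depend on $\ga$. Thus $\Psi_\ga$ is the optimal modulus of stability, uniformly through the transition at $\ga^\star$ and in the limit $\ga\to0$.

For fixed $\ga$, it follows that $\Theta_\ga(a)$ has order $a^2$ if $N=2$, $\ga=0$ or $\ga\ge\ga^\star$. In the remaining case, $N\ge3$ and $0<\ga<\ga^\star$, our second result, Theorem \ref{main2}, gives the exact behavior as $a\to0$:
\begin{equation}\label{asymp}
\Theta_\ga(a)=(1+o(1))\,k\,\cE\Big(\frac a{2b}\Big),\qquad
\cE(t)=\begin{cases}\dfrac{\pi t^2}{\log(1/t)}&\text{if }N=3,\\[3mm] \mathsf h_N\,\kappa^{-\frac{N-3}2}\,t^{\frac{N+1}2}&\text{if }N\ge4.\end{cases}
\end{equation}
Here $b$ is the area of the section of $K_+$ by a hyperplane through its axis, $\omega_j$ is the volume of the unit ball of $\RR^j$, and
\begin{equation}\label{constants}
\begin{gathered}
\frac1k=\frac{\rho_-}{\rho_-^2-\ga^2}+\frac{\rho_+}{\rho_+^2-\ga^2},\qquad \kappa=\frac1{r_+}-\frac1{r_-},\\
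\mathsf h_N=\frac{4\omega_{N-1}\Gamma(\frac{N-2}2)}{(N+1)\sqrt\pi\,\Gamma(\frac{N-3}2)}\Big(\frac{2(N-3)}{N-2}\Big)^{\frac{N-3}2}.
\end{gathered}
\end{equation}
We do not compute the leading constant in the quadratic cases, nor do we track the dependence of $c$ and $C$ on $\rho_\pm$ and $V_\pm$.

The mechanism behind \eqref{asymp} is the following. The small cap slides at no cost until the two bases are tangent. Pushing it further by $t$ creates an asymmetry of order $t$, but the bases can be kept nested by a dent of depth $t$ and width $\sqrt t$, whose cost is a capacity. For $N=4$ one has $\mathsf h_4=16/15$, and \eqref{asymp} is the law found by Hertz \cite{Hertz} for two elastic bodies pressed together. The same three rates occur in Fuglede's estimates of the Hausdorff distance between a convex body and a ball \cite{Fug}, and a thin obstacle problem at the contact line of a drop is studied in \cite{DFM}.

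The rest of the paper has four sections. In Section \ref{sec:drop} we study an almost optimal drop in one half-space. In Section \ref{sec:trace} we prove the key new estimate, a localized trace inequality with asymptotically sharp constant. In Section \ref{sec:comp} we split the deficit, recover the minimizers and build competitors. In Section \ref{sec:main} we state and prove the two theorems.

\section{Geometrical properties of almost optimal drops}\label{sec:drop}

Put $H=\rn_+$. In this section and the next, $(\te,R)$ ranges over a compact set $\cP\subset(0,\pi)\times(0,\infty)$, and constants depend only on $N$ and $\cP$ unless we say otherwise. Let
\[
K=\{x\in H:\ |x+R\cos\te\,e_1|<R\},\qquad S=\pa K\cap H.
\]
The base $D$ of $K$ is the ball of $\Sigma$ with center $0$ and radius $r=R\sin\te$. Let $f$ be the positively $1$-homogeneous function equal to $1$ on the sphere that contains $S$, and define
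\[
\hat x=\frac x{f(x)},\qquad n=\frac{\hat x}R+\cos\te\,e_1,\qquad h=\hat x\cdot n,\qquad u=\min\{|f-1|,1\}.
\]
Then $n$ is the unit normal to the level sets of $f$, $\dv n=(N-1)/(Rf)$, and $c\le h\le C$. On $\Sigma$ we have $n_1=\cos\te$ and $h=h_0:=r\sin\te$. In the coordinates $x=sy$, $y\in S$, the volume element is $s^{N-1}h\,ds\,d\cH(y)$. Functions and vector fields on $\overline S$ are always extended to be $0$-homogeneous, and $\|\cdot\|_2$ is the norm of $L^2(S)$. Integrals are taken with respect to the Lebesgue or Hausdorff measure of the appropriate dimension.

Let $E\subset H$ have finite volume and perimeter. We write $A$ for its trace on $\Sigma$, $\nu$ for its outer normal and $\pa_HE=\pa^*E\cap H$; see \cite{Maggi} for these notions. Cutting off near $0$ and infinity in the Gauss--Green formula gives
\begin{equation}\label{GG}
\int_E\dv Z=\int_{\pa_HE}Z\cdot\nu-\int_AZ_1
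\end{equation}
whenever $Z$ is bounded, locally Lipschitz on $\overline H\setminus\{0\}$, and $\dv Z\in L^1(E)$. Set
\[
\cC(E)=P(E,H)-\cos\te\,\cH(A),\qquad T(E)=\int_{\pa_HE}(1-n\cdot\nu),\qquad G=E\sd K.
\]
Taking $Z=n$ in \eqref{GG}, we obtain
\begin{equation}\label{calib}
\cC(E)=T(E)+\frac{N-1}R\int_E\frac1f .
\end{equation}
In particular $\cC(K)=N|K|/R$ and, if $|E|=|K|$,
\begin{equation}\label{dT}
\dd=\dd(E):=\cC(E)-\cC(K)=T(E)-\frac{N-1}R\int_G\Big|1-\frac1f\Big|.
\end{equation}

We use the following theorem of Figalli, Maggi and Pratelli \cite[Theorem 1.1]{FiMP}. For a bounded open convex set $K$, let $P_K(E)=\int_{\pa^*E}\sup_{y\in K}y\cdot\nu$; this does not change when $K$ is translated. Then $P_K(E)\ge N|K|^{1/N}|E|^{(N-1)/N}$ and, if $|E|=|K|$, there is $z\in\rn$ with
\begin{equation}\label{FMP}
|E\sd(K+z)|^2\le C(N)\,|K|\,\big(P_K(E)-N|K|\big).
\end{equation}
For our cap, $\sup_Ky\cdot\nu\le R(1-\cos\te\,\nu_1)$ and $\sup_Ky\cdot(-e_1)=0$. Since $\int_{\pa_HE}\nu_1=\cH(A)$, this gives the classical capillary inequality
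\begin{equation}\label{iso}
R\,\cC(E)\ge P_K(E)\ge N|K|^{1/N}|E|^{(N-1)/N}.
\end{equation}

For a fixed angle, the next lemma is due to Pascale and Pozzetta \cite{PP} and to Kreutz and Schmidt \cite{KS}. We need constants that are uniform on $\cP$, so we give a proof, along the lines of \cite{KS}.

\begin{lemma}\label{lem:center}
There are $\dd_0,C_0>0$ such that, if $|E|=|K|$ and $\dd\le\dd_0$, then $|E\sd(K+z)|\le C_0\sqrt\dd$ for some $z\in\Sigma$.
\end{lemma}
\begin{proof}
By \eqref{FMP} and \eqref{iso}, $|E\sd(K+z)|\le C\sqrt\dd$ for some $z\in\rn$. It suffices to prove $|z_1|\le C\sqrt\dd$. Fix $c_0,\tau_*>0$ such that $\cH(K\cap\{x_1=\tau\})\ge c_0$ for $0<\tau<\tau_*$. If $z_1<0$, then $c_0\min\{|z_1|,\tau_*\}\le|(K+z)\setminus H|\le C\sqrt\dd$, and we are done.

Let $z_1>0$, $0<\eta<\tau_*$, and $\sigma(\tau)=\cH(E\cap\{x_1=\tau\})$. Choose $\tau_0\in(0,z_1)$ and $\tau_1\in(z_1,z_1+\eta)$, at which both traces of $E$ agree with its section, so that
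\[
\sigma(\tau_0)\le C\sqrt\dd/z_1,\qquad \sigma(\tau_1)\ge c_0-C\sqrt\dd/\eta .
\]
The Gauss--Green formula for $e_1$ in the slabs $0<x_1<\tau_0$ and $\tau_0<x_1<\tau_1$ yields
\[
P(E,\{0<x_1<\tau_1\})\ge\cH(A)+\sigma(\tau_1)-2\sigma(\tau_0).
\]
The set $E'=(E\cap\{x_1>\tau_1\})-\tau_1e_1$ has volume at least $|K|-C(\eta+\sqrt\dd)$. Hence, by \eqref{iso},
\[
\cC(E)\ge\cC(E')+(1+\cos\te)\sigma(\tau_1)-2\sigma(\tau_0)\ge\cC(K)-C(\eta+\sqrt\dd)+(1+\cos\te)\sigma(\tau_1)-2\sigma(\tau_0).
\]
Choosing first $\eta$ and then $\dd_0$ small, we get $\sigma(\tau_0)\ge c$. Therefore $z_1\le C\sqrt\dd$.
\end{proof}

\begin{definition}
We say that $E$ is \emph{centered} if $|E|=|K|$, $\dd\le\dd_0$ and $|E\sd K|\le C_0\sqrt\dd$.
\end{definition}

The next lemma is a variant of the strong stability theorem of Carazzato, Pascale and Pozzetta \cite{CPP}, with additional terms and uniform constants. The field $x/f$ is used in \cite{FJ,Neu}, and calibrations that shrink away from the optimal surface are used in \cite{HL}.

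\begin{lemma}\label{lem:excess}
Let $\Lambda=|\nu-n|^2+u^2$. After decreasing $\dd_0$, every centered set satisfies
\begin{equation}\label{excess}
\int_{\pa_HE}\Lambda+\int_G\Big|1-\frac1f\Big|+\int_{A\sd D}u\le C\dd .
\end{equation}
\end{lemma}
\begin{proof}
Let $\zeta=2f/(1+f^2)$ and
\[
X=\zeta n+(1-\zeta)\cos\te\,e_1=\cos\te\,e_1+\frac{2x}{R(1+f^2)}.
\]
Then $X_1=\cos\te$ on $\Sigma$ and $X=n$ on $S$. Moreover $\dv X=\frac2R\big(\frac N{1+f^2}-\frac{2f^2}{(1+f^2)^2}\big)$, so $|\dv X-\frac{N-1}R|\le Cu$. Since $1-\zeta\ge u^2/5$ and $|\nu-n|\le2$,
\[
1-X\cdot\nu\ge\tfrac12\zeta|\nu-n|^2+(1-\zeta)(1-|\cos\te|)\ge c\Lambda .
\]
Applying \eqref{GG} to $E$ and $K$, and using $|E|=|K|$, we find
\begin{equation}\label{step1}
c\int_{\pa_HE}\Lambda\le\dd+C\int_Gu .
\end{equation}

We claim that, if $M$ is large and $M|G|\le1/4$, then
\begin{equation}\label{nash}
\int_Gu\le2M|G|^2+CM^{-1/N}\int_{\pa_HE}\Lambda .
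\end{equation}
Up to a null set, $H$ is the union of the shells $U=\{\tau<\pm(f-1)<2\tau\}$, with $\tau=2^{-j}$ and $j\ge2$, and of the two regions $\{f<1/2\}$ and $\{f>3/2\}$. These two regions and the cylinder $S\times(1,2)$ are uniformly bi-Lipschitz images of fixed domains. In each of them, sets of small measure satisfy the relative isoperimetric inequality with a uniform constant.

The shells with $\tau<M|G|$ contribute at most $2M|G|^2$ to $\int_Gu$. If $\tau\ge M|G|$, pull $G\cap U$ back to a set $G'\subset S\times(1,2)$ by the map $(y,s)\mapsto(1\pm\tau s)y$. The Jacobian is comparable to $\tau$, and the component of $\nu$ orthogonal to $n$ has length at most $|\nu-n|$. Thus
\[
|G'|\le\frac CM,\qquad P(G',S\times(1,2))\le C\int_{\pa^*E\cap U}\Big(\frac{|\nu-n|}\tau+1\Big),
\]
and consequently
\[
\int_{G\cap U}u\le C\tau^2|G'|\le CM^{-1/N}\int_{\pa^*E\cap U}\big(\tau|\nu-n|+\tau^2\big)\le CM^{-1/N}\int_{\pa^*E\cap U}\Lambda .
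\]
If $U$ is one of the two remaining regions, then $|G\cap U|\le C|G|^{1/N}P(E,U)$ and $\Lambda\ge1/4$ in $U$, so the same bound holds. Summing proves \eqref{nash}.

Fix $M$ so large that the last term of \eqref{nash} can be absorbed in \eqref{step1}, and then take $\dd_0$ small. This bounds the first term of \eqref{excess}. The second is bounded by \eqref{dT}, because $\dd\ge0$ and $2T(E)\le\int_{\pa_HE}\Lambda$. For the third, apply \eqref{GG} to $G$ with $Z=u\,(n_1n-e_1)$. This field vanishes on $S$, is orthogonal to $n$, and satisfies $-Z_1=u\sin^2\te$ on $\Sigma$ and $|\dv Z|\le Cu/f\le C|1-1/f|$. Therefore
\[
\sin^2\te\int_{A\sd D}u\le C\int_G\Big|1-\frac1f\Big|+\int_{\pa_HE}u\,|\nu-n|\le C\dd .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:weights}
Let $E$ be centered, let $\phi\ge0$ be continuous on $\overline S$, and let $0<\eta\le1/2$. Then
\begin{align}
\int_{\pa_HE}\phi&\le(1+\eta)\int_S\phi+C\eta^{-1}\dd\,\|\phi\|_\infty,\label{wa}\\
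\int_{\pa_HE}\phi\,|\nu-n|+\int_G\phi\Big(1+\frac1f\Big)&\le C\big(\sqrt\dd\,\|\phi\|_2+\dd\,\|\phi\|_\infty\big),\label{wb}\\
\int_{A\sd D}\phi&\le C\big(\sqrt\dd\,\|\phi\|_{L^2(\pa D)}+\dd\,\|\phi\|_\infty\big).\label{wc}
\end{align}
\end{lemma}
\begin{proof}
We may assume that $\phi$ is smooth. The field $V=\phi\,h^{-1}\max\{f,1/2\}^{-N}x$ is tangent to $\Sigma$. Its divergence is nonnegative and vanishes outside $K$. Hence $\int_{\pa_HE}V\cdot\nu\le\int_K\dv V=\int_S\phi$. On the other hand,
\[
V\cdot\nu\ge\phi\,(1-C\sqrt\Lambda)\ge\phi\,(1-\eta/2-C\Lambda/\eta).
\]
Together with \eqref{excess}, this proves \eqref{wa}. The first term of \eqref{wb} is bounded by the Cauchy--Schwarz inequality, \eqref{excess}, and \eqref{wa} for $\phi^2$.

For the second term, let $\tau>0$. By \eqref{excess}, the part of $G$ where $|f-1|\ge1/2$ contributes at most $C\dd\|\phi\|_\infty$, and the part where $\tau\phi\le|f-1|<1/2$ contributes at most $C\dd/\tau$. The rest contributes at most $C\tau\|\phi\|_2^2$, by integration along rays. Optimizing in $\tau$ gives \eqref{wb}. The same argument in $\Sigma$, with the third term of \eqref{excess}, gives \eqref{wc}.
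\end{proof}

We now deform sets along rays. Part (i) below will produce competitors. Part (ii) uses the minimality of $K$ against a deformation of $E$, and is the source of the sharp constant.

\begin{lemma}\label{lem:deform}
There is $\eta_0>0$ with the following property. Let $\psi$ be Lipschitz on $\overline S$, with $\ell:=\|\psi\|_\infty+\|\nabla_S\psi\|_\infty\le\eta\le\eta_0$, and put $Y_\psi=h\nabla_S\psi$.
\begin{itemize}
\item[\rm(i)] There is a set $\widetilde K\subset H$ of volume $|K|$, with trace $\{x\in\Sigma: f(x)<e^{\psi(x)}\}$, such that
\[
|\widetilde K\sd K|\le C\|\psi\|_2,\qquad \sqrt{2\dd(\widetilde K)}\le(1+C\ell)\|Y_\psi\|_2+C\|\psi\|_2 .
\]
\item[\rm(ii)] If $\psi$ is of class $C^1$ and $E$ is centered, then
\[
\int_{\pa_HE}Y_\psi\cdot\nu\le(1+C\eta)\Big(\dd+\frac12\|Y_\psi\|_2^2\Big)+C\eta^{-1}\|\psi\|_2^2 .
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $E^\psi=\{e^{\psi(x)}x:x\in E\}$, with $E=K$ in case (i), and write $Y=Y_\psi$. Since $x\cdot\nabla\psi=0$, the Jacobian of the deformation is $e^{N\psi}$, and its cofactor matrix sends $\nu$ to $e^{(N-1)\psi}(\nu-p)$, where $p=(x\cdot\nu)\nabla\psi$. As $n$ is $0$-homogeneous,
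\[
T(E^\psi)=\int_{\pa_HE}e^{(N-1)\psi}\big(|\nu-p|-n\cdot(\nu-p)\big).
\]
Let $p^\perp$ be the component of $p$ orthogonal to $\nu$. From $|p|\le C\ell$ we get
\[
|\nu-p|-n\cdot(\nu-p)\le1-n\cdot\nu-(\nu-n)\cdot p+(\tfrac12+C\ell)|p^\perp|^2 .
\]
Now $Y$ is the component of $(x\cdot n)\nabla\psi$ orthogonal to $n$, and $(\nu-n)\cdot n=-\frac12|\nu-n|^2$. Therefore $(\nu-n)\cdot p=Y\cdot\nu+O(\ell|\nu-n|^2)$ and $|p^\perp|\le|Y|+C\ell|\nu-n|$. Using also $|Y\cdot\nu|\le|Y||\nu-n|$, we arrive at
\begin{equation}\label{Tpsi}
T(E^\psi)\le T(E)-\int_{\pa_HE}Y\cdot\nu+\frac12\int_{\pa_HE}|Y|^2+C\ell\int_{\pa_HE}\big(|\nu-n|^2+|Y|^2\big).
\end{equation}

(i) Fix a smooth function $\psi_0\ge0$, not identically zero, that vanishes near $\pa D$. Since $|K^\psi|=\frac1N\int_She^{N\psi}$, there is $\alpha$ with $|\alpha|\le C\|\psi\|_2$ such that $\widetilde K=K^{\psi+\alpha\psi_0}$ has volume $|K|$. By \eqref{dT}, $\dd(\widetilde K)\le T(\widetilde K)$. By \eqref{Tpsi}, $T(\widetilde K)\le(\frac12+C\ell)\|Y_{\psi+\alpha\psi_0}\|_2^2$. The assertions follow.

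(ii) Put $J(E)=\cC(E)-\frac{N-1}R|E|$. We have $||E^\psi|-|K||\le C\int_E|\psi|\le C(\|\psi\|_2+\ell\sqrt\dd)$. A Taylor expansion of the right side of \eqref{iso} gives $J(E^\psi)\ge J(K)-C(|E^\psi|-|K|)^2$. Since $J(E)=J(K)+\dd$,
\begin{equation}\label{Jlow}
J(E^\psi)-J(E)\ge-\dd-C\|\psi\|_2^2-C\eta^2\dd .
\end{equation}
On the other hand, by \eqref{calib},
\[
J(E^\psi)-J(E)=T(E^\psi)-T(E)+\frac{N-1}R\int_EF,\qquad F=\frac{e^{(N-1)\psi}-1}f-(e^{N\psi}-1).
\]
Integration along rays shows that
\[
\Big|\int_KF\Big|=\Big|\int_Sh\Big(\frac{e^{(N-1)\psi}-1}{N-1}-\frac{e^{N\psi}-1}N\Big)\Big|\le C\|\psi\|_2^2 ,
\]
while \eqref{wb} gives $\int_G|F|\le C\eta\dd+C\eta^{-1}\|\psi\|_2^2$. By \eqref{wa}, $\int_{\pa_HE}|Y|^2\le(1+\eta)\|Y\|_2^2+C\eta\dd$. Combining these bounds with \eqref{Tpsi}, \eqref{excess} and \eqref{Jlow} proves (ii).
\end{proof}

\section{A trace inequality near a point of the contact line}\label{sec:trace}

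In this section $N\ge3$ and $m=N-2$. We write $\xi=(\xi_1,\xi'')$ for points of $\RR^{m+1}_+=(0,\infty)\times\RR^m$. Let $\mathcal N$ be twice the fundamental solution of $-\Delta$ in $\RR^{m+1}$, so that $\mathcal N=-\frac1\pi\log|\xi|$ for $m=1$. A \emph{test density} is a smooth function $q\ge0$ on $\RR^m$, not identically zero, supported in the unit ball. Define
\[
I_\eps(q)=\begin{cases}\frac1\pi\big(\int q\big)^2\eps^2\log(1/\eps)&\text{if }m=1,\\ \eps^{m+1}I(q)&\text{if }m\ge2,\end{cases}
\qquad I(q)=\iint\mathcal N(0,y-y')\,q(y)q(y')\,dy\,dy' .
\]
For small $\eps$, $I_\eps(q)$ is comparable to $\eps^{2m}/\capa(\eps)$. Put $r_0=\frac12\min_{\cP}R\sin\te$.

\begin{proposition}\label{prop:trace}
Let $q$ be a test density and $\eta>0$. There are $\eps_0,C>0$, depending also on $q$ and $\eta$, such that the following holds. If $E$ is centered, $0<\eps\le\eps_0$, $0\le p\le r-r_0$ and $Q(x)=q(x''/\eps)\chi_{\{x_2>p\}}$, then
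\[
\Big|\int_\Sigma(\chi_A-\chi_D)\,Q\Big|\le\frac{1+\eta}{\sin\te}\sqrt{2\dd\,I_\eps(q)}+C\dd .
\]
\end{proposition}
\begin{proof}
We may assume $\dd>0$ and $\eta\le\eta_0$, and we write $I_\eps=I_\eps(q)$. In the proof, $C$ may depend on $q$ but not on $\eta$, and $o(\cdot)$ refers to $\eps\to0$, uniformly in $E$, $p$ and $(\te,R)$.

\emph{Step 1: a homogeneous test function.} Let $\widehat Q(x)=Q(\hat x)$ on $\Sigma$. Suppose $u(x)$ is smaller than a suitable constant. Then $Q(x)$ and $\widehat Q(x)$ both vanish unless $|\hat x''|\le2\eps$. In that case $x_2$ and $\hat x_2$ lie on the same side of $p$, and $|x''-\hat x''|\le2\eps u$. It follows that $|Q-\widehat Q|\le Cu$ on all of $\Sigma$, and by \eqref{excess}
\begin{equation}\label{Qhat}
\int_{A\sd D}|Q-\widehat Q|\le C\dd .
\end{equation}

\emph{Step 2: an almost divergence-free field.} For a small $\sigma_0$ depending on $\cP$, parametrize $\overline S$ near $re_2$ by
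\begin{equation}\label{chart}
\Xi(\xi)=\Big(\xi_1\sin\te,\ \sqrt{R^2-(R\cos\te+\xi_1\sin\te)^2-|\xi''|^2},\ \xi''\Big),\qquad \xi_1\ge0,\ |\xi|<2\sigma_0 .
\end{equation}
The differential $D\Xi(0)$ is an isometry, so the Jacobian $j$ of $\Xi$ is $1+O(|\xi|)$. Let
\[
U(\xi)=\int\mathcal N(\xi_1,\xi''-y)\,q(y/\eps)\,dy .
\]
This function is harmonic, smooth up to the boundary, and $-\pa_1U=q(\xi''/\eps)$ on $\{\xi_1=0\}$. By scaling, $|\nabla U|\le C\eps^m(\eps+|\xi|)^{-m}$. Also $|U|\le C\eps^m(\eps+|\xi|)^{1-m}$ if $m\ge2$, and $|U|\le C\eps(1+|\log(\eps+|\xi|)|)$ if $m=1$. Fix a smooth cutoff $\vartheta$, supported in $\{|\xi|<\sigma_0\}$ and equal to $1$ for $|\xi|\le\sigma_0/2$. Then
\begin{equation}\label{Uest}
\int\vartheta^2|\nabla U|^2=(1+o(1))I_\eps,\qquad \int_{|\xi|<\sigma_0}\big(|\xi|^2|\nabla U|^2+U^2\big)=o(I_\eps).
\end{equation}
The first formula follows by scaling if $m\ge2$. If $m=1$, it follows from $|\nabla U|=\frac{\eps\int q}{\pi|\xi|}+O(\eps^2/|\xi|^2)$ for $|\xi|\ge2\eps$. The second follows from the pointwise bounds.

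Define a tangent field $Y$ and a function $\psi$ on $\overline S$, both zero outside the chart, by
\[
(hY)\circ\Xi=\frac{h_0}j\,\vartheta\,D\Xi\,\nabla U,\qquad \psi\circ\Xi=\frac{\vartheta U}{h_0}.
\]
By the formula for the volume element, the divergence in $H$ of the extension of $Y$ is $(fh)^{-1}\dv_S(hY)(\hat x)$. In the chart, $\dv_S(hY)=h_0j^{-1}\nabla\vartheta\cdot\nabla U$. Hence $|\dv Y|\le C\eps^m/f$. On $\Sigma$ we have $-Y_1=\sin\te\,\widehat Q/j=\sin\te\,\widehat Q\,(1+O(\eps))$. Formula \eqref{GG} for $E$ and $K$ gives
\[
\int_{\pa_HE}Y\cdot\nu=\int_H(\chi_E-\chi_K)\dv Y+\int_\Sigma(\chi_A-\chi_D)Y_1 .
\]
Using \eqref{wb}, \eqref{wc} and \eqref{Qhat}, we obtain
\[
\sin\te\,\Big|\int_\Sigma(\chi_A-\chi_D)Q\Big|\le\Big|\int_{\pa_HE}Y\cdot\nu\Big|+C\sqrt\dd\,\big(\eps^m+\eps^{1+m/2}\big)+C\dd ,
\]
and $\eps^m+\eps^{1+m/2}=o(\sqrt{I_\eps})$. In the chart, $|Y-Y_\psi|\le C(|\xi||\nabla U|+|U|)$. Thus \eqref{Uest} implies
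\begin{equation}\label{psiest}
\|Y_\psi\|_2^2=(1+o(1))I_\eps,\qquad \|Y-Y_\psi\|_2^2+\|\psi\|_2^2=o(I_\eps).
\end{equation}
Moreover $\|Y\|_\infty$ and $\ell=\|\psi\|_\infty+\|\nabla_S\psi\|_\infty$ are bounded. Since $Y-Y_\psi$ is orthogonal to $n$, \eqref{wb} now yields
\begin{equation}\label{reduce}
\sin\te\,\Big|\int_\Sigma(\chi_A-\chi_D)Q\Big|\le L+o(1)\sqrt{\dd I_\eps}+C\dd,\qquad L:=\Big|\int_{\pa_HE}Y_\psi\cdot\nu\Big| .
\end{equation}

\emph{Step 3: duality.} Let $\tau=\sqrt{2\dd/I_\eps}$. If $\tau\ell\le\eta$, apply Lemma \ref{lem:deform}(ii) to $\pm\tau\psi$. By \eqref{psiest}, for small $\eps$ this gives $\tau L\le(1+C\eta)2\dd$, that is, $L\le(1+C\eta)\sqrt{2\dd I_\eps}$. If $\tau\ell>\eta$, then $\sqrt{I_\eps}\le C\sqrt\dd/\eta$, and \eqref{wb} gives $L\le C\dd/\eta$. We insert these bounds in \eqref{reduce} and rename $\eta$.
\end{proof}

\section{Minimizers and competitors}\label{sec:comp}

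From now on, constants depend only on $N$, $\rho_\pm$ and $V_\pm$ unless we say otherwise. We apply the previous sections to subsets of $\rn_-$ by reflection.

\subsection{A decomposition of the deficit}

For $0\le\lambda<\min\{\rho_-,\rho_+\}$, let $K_\pm\subset\rn_\pm$ be the caps with volumes $V_\pm/\rho_\pm$, bases $D_\pm$ centered at $0$, and angles given by
\begin{equation}\label{snell}
\rho_+\cos\te_+=\lambda=-\rho_-\cos\te_- .
\end{equation}
This is the Snell law of \cite{CHS}, whose angles are $\pi-\te_-$ and $\te_+$. A cap of volume $v$ has base radius $r$ given by $r^N=v\sin^N\te\big/\big(\omega_{N-1}\int_0^\te\sin^N\big)$. As observed in \cite{CHS}, $r$ decreases from $\infty$ to $0$ on $(0,\pi)$. In fact $dr/d\te<0$, because
\[
N\cos\te\int_0^\te\sin^Ns\,ds\le N\int_0^\te\sin^Ns\cos s\,ds<\sin^{N+1}\te .
\]
So $r_--r_+$ is a smooth function of $\lambda$ with negative derivative. It is nonnegative at $0$ and negative near $\min\{\rho_-,\rho_+\}$. The threshold $\ga^\star$ is its unique zero.

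We now fix $\lambda=\min\{\ga,\ga^\star\}$. Then $g=r_--r_+$ is comparable to $(\ga^\star-\ga)_+$. As $\ga$ runs over $[0,\infty)$, the parameters of $K_\pm$ stay in one compact set $\cP$. This is why our constants do not depend on $\ga$.

\begin{lemma}\label{lem:split}
For admissible $\Om$, let $\dd_\pm$ be the deficits \eqref{dT} of $\Om_\pm$ relative to $K_\pm$. Then
\begin{equation}\label{split}
\delta(\Om)=\rho_-\dd_-+\rho_+\dd_++(\ga-\lambda)\cH(A_-\setminus A_+)+(\ga+\lambda)\cH(A_+\setminus A_-).
\end{equation}
The minimizers are the sets $(K_-+z_-)\cup(K_++z_+)$ with $z_\pm\in\Sigma$, where $|z_+-z_-|\le g$ if $\ga>0$, and $z_\pm$ are arbitrary if $\ga=0$.
\end{lemma}
\begin{proof}
By \eqref{snell}, $\cF(\Om)$ is the sum of $\rho_-\cC(\Om_-)+\rho_+\cC(\Om_+)$ and the last two terms of \eqref{split}. These two terms vanish for $K_-\cup K_+$, because $D_+\subset D_-$ and either $\ga=\lambda$ or $g=0$. Since $\dd_\pm\ge0$, this set is a minimizer and \eqref{split} holds. By Lemma \ref{lem:center}, $\dd_\pm=0$ only for translates of $K_\pm$ along $\Sigma$. If $\ga>0$, the last two terms vanish for such translates exactly when the bases are nested.
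\end{proof}

\subsection{Three competitors}

Let $\ga>0$. For $t>0$, put
\[
z_t=(g+t)e_2,\qquad \Om^t=K_-\cup(K_++z_t),\qquad D^t=D_++z_t .
\]
Let $\mu(t)=|K_+\sd(K_++te_2)|$ and $b=\cH(K_+\cap\{x_2=0\})$.

\begin{lemma}\label{lem:rigid}
We have $\cA(\Om^t)=\mu(t)$. Also $c\min\{t,1\}\le\mu(t)\le2bt$, and $\mu(t)/t\to2b$ as $t\to0$. If $t\le r_0$, then
\begin{equation}\label{sector}
D^t\setminus D_-\subset\{z_t+s\omega:\ \omega\in\Sigma,\ |\omega|=1,\ r_+-t\le s<r_+,\ |\omega-e_2|\le C\eps_\ga(t)\},
\end{equation}
and for $|x''|\le r_0$ the distance by which $D^t$ passes $D_-$ in the direction $e_2$ is
\begin{equation}\label{overlap}
o_t(x''):=g+t+\sqrt{r_+^2-|x''|^2}-\sqrt{r_-^2-|x''|^2}=t-\frac\kappa2|x''|^2+O(g|x''|^4),
\end{equation}
where $\kappa=g/(r_-r_+)$.
\end{lemma}
\begin{proof}
For a convex set $K$, the quantity $|K\sd(K+z)|$ is twice the integral, over all lines parallel to $z$, of the minimum of $|z|$ and the length of the chord. This gives the estimates for $\mu$, and shows that $\mu$ is nondecreasing and subadditive. Since $\te_+\le\pi/2\le\te_-$, the cap $K_+$ lies in the half-ball of radius $r_+$, while $K_-$ contains the half-ball of radius $r_-$. Hence $|K_\pm\sd(K_\pm+z)|\ge\mu(|z|)$ for $z\in\Sigma$. To reach a minimizer from $\Om^t$, the two caps must be moved by distances whose sum is at least $t$. So $\cA(\Om^t)\ge\mu(t)$, and equality is attained by moving only the right cap.

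If $x=z_t+s\omega\in D^t\setminus D_-$, then $s<r_+$ and
\[
r_-^2\le|x|^2=(g+t+s)^2-(g+t)s|\omega-e_2|^2 .
\]
This forces $s\ge r_+-t$, and then $(g+t)|\omega-e_2|^2\le Ct$, which is \eqref{sector}. Finally, \eqref{overlap} holds because the derivative of $r-\sqrt{r^2-|x''|^2}-|x''|^2/(2r)$ in $r$ is $O(|x''|^4)$.
\end{proof}

\begin{lemma}\label{lem:upper}
There is $t_0>0$ such that, for every $\ga\ge0$ and $0<t\le t_0$, some admissible $\Om$ satisfies $\cA(\Om)\ge ct$ and $\delta(\Om)\le C\Psi_\ga(t)$.
\end{lemma}
\begin{proof}
Write $\eps=\eps_\ga(t)$. We give three sets, each with $\cA\ge ct$.

\emph{Translation.} Let $\ga>0$. By \eqref{split}, $\delta(\Om^t)=2\ga\cH(D^t\setminus D_-)$; indeed, either $\ga=\lambda$ or the two bases have the same area. By \eqref{sector}, $\delta(\Om^t)\le C\ga t\eps^{N-2}$.

\emph{Shear.} In $K_-\cup K_+$, replace $K_+$ by its image under $x\mapsto x+tx_1e_2$. The volume and the trace do not change. The area of the spherical part becomes $\int_S|n-tn_2e_1|$, and $\int_Sn_1n_2=0$, so $\delta\le Ct^2$. At height $\tau$, the sections of the new set and of $K_++z$, $z\in\Sigma$, are equal balls whose centers are at distance $|t\tau e_2-z|$. Integrating over a fixed small interval of heights gives $\cA\ge ct$.

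These two sets prove the lemma if $\ga=0$, if $N=2$, or if $\eps$ exceeds a fixed constant $\eps_1\in(0,1)$.

\emph{Dent.} Let $\ga>0$, $N\ge3$ and $\eps\le\eps_1$. Then $g>0$, so $\ga=\lambda$. On the spherical part of $K_+$, take a Lipschitz function $0\le\phi\le1$ that equals $1$ at the points $r_+\omega$ with $\omega$ as in \eqref{sector}, and satisfies
\[
|\nabla_S\phi|\le C/\eps,\qquad \|\phi\|_2^2+\|\nabla_S\phi\|_2^2\le C\capa(\eps).
\]
A linear cutoff at scale $\eps$ around $r_+e_2$ will do if $N\ge4$, and a logarithmic one if $N=3$. Apply Lemma \ref{lem:deform}(i) with $\psi=-2t\phi/r_+$, for which $\ell\le C\sqrt t$. Since $r_+e^{-2t/r_+}\le r_+-t$, the trace of $\widetilde K+z_t$ lies in $D_-$ by \eqref{sector}. Therefore $\Om=K_-\cup(\widetilde K+z_t)$ has $\delta(\Om)\le Ct^2\capa(\eps)$. Moreover $\cA(\Om)\ge\mu(t)-Ct\sqrt{\capa(\eps)}\ge ct$, if $\eps_1$ is small enough.
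\end{proof}

\subsection{The Hertz potential}

For $N\ge4$ the best dent is given by a classical potential of a flattened ellipsoid, as in \cite{Hertz}. We verify the properties that we need. Let $m=N-2\ge2$ and
\[
\Pi(s)=s^{1/2}(1+s)^{m/2},\qquad \beta=\int_0^\infty\frac{ds}{\Pi(s)}=\frac{\sqrt\pi\,\Gamma(\frac{m-1}2)}{\Gamma(\frac m2)},\qquad \cO(\xi'')=1-\frac{m-1}m|\xi''|^2 .
\]

\begin{lemma}\label{lem:hertz}
The function
\[
W(\xi)=\frac1\beta\int_0^\infty\Big(1-\frac{\xi_1^2}s-\frac{|\xi''|^2}{1+s}\Big)_+\frac{ds}{\Pi(s)}
\]
is positive and Lipschitz on the closed half-space, and tends to $0$ at infinity. It satisfies $W(0,\cdot)\ge\cO$, with equality in the unit ball. With $q^*=\frac4\beta(1-|\xi''|^2)_+^{1/2}$,
\[
\int_{\RR^{m+1}_+}|\nabla W|^2=I(q^*)=\int q^*\cO=\frac{8\omega_{m+1}}{(m+3)\beta}=:I^* .
\]
\end{lemma}
\begin{proof}
The comparison with $\cO$ follows from $\int_0^\infty\frac{ds}{(1+s)\Pi}=\frac{m-1}m\beta$. For $\xi_1>0$, let $v(\xi,s)$ be the expression in parentheses and let $\varsigma>0$ be its zero in $s$. Then $\beta\nabla W=\int_\varsigma^\infty\nabla_\xi v\,\Pi^{-1}ds$, which is bounded because $\xi_1^2\le\varsigma$ and $|\xi''|^2\le1+\varsigma$. Since $\Delta_\xi v=-4\Pi'/\Pi$ and $|\nabla_\xi v|^2=4\pa_sv$,
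\[
\beta\Delta W=\int_\varsigma^\infty\frac{\Delta_\xi v}\Pi\,ds+\frac{|\nabla_\xi v|^2}{\Pi\,\pa_sv}\Big|_{s=\varsigma}=-\frac4{\Pi(\varsigma)}+\frac4{\Pi(\varsigma)}=0 .
\]
As $\xi_1\to0$, we have $\xi_1^2/\varsigma\to(1-|\xi''|^2)_+$, and hence $-\pa_1W\to q^*$. By reflection and Liouville's theorem, $W$ is the potential of $q^*$ with kernel $\mathcal N$. So its Dirichlet integral equals $I(q^*)=\int q^*W(0,\cdot)=\int q^*\cO$. The value follows from
\[
\int(1-|y|^2)_+^{1/2}dy=\frac{\omega_{m+1}}2,\qquad \int|y|^2(1-|y|^2)_+^{1/2}dy=\frac m{m+3}\cdot\frac{\omega_{m+1}}2 .\qedhere
\]
\end{proof}

If $\kappa>0$, the natural scale is $\eps_t=\big(\frac{2(m-1)t}{m\kappa}\big)^{1/2}$. With $\cE$ as in \eqref{asymp}, we have
\begin{equation}\label{scale}
t\,\cO(x''/\eps_t)=t-\frac\kappa2|x''|^2,\qquad \frac12\,t^2\eps_t^{m-1}I^*=\cE(t).
\end{equation}

\section{Proof of the main results}\label{sec:main}

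\begin{theorem}\label{main1}
Let $N\ge2$ and $\rho_\pm,V_\pm>0$, with $V_-/\rho_-\ge V_+/\rho_+$. There are $c,C,a_0>0$, depending only on these data, such that the following hold for every $\ga\ge0$, with $\Psi_\ga$ as in \eqref{Psi}.
\begin{itemize}
\item[\rm(i)] Every admissible set satisfies $\delta(\Om)\ge c\,\Psi_\ga(\cA(\Om))$.
\item[\rm(ii)] For every $a\in(0,a_0]$ there is an admissible set with $\cA(\Om)\ge a$ and $\delta(\Om)\le C\,\Psi_\ga(a)$.
\end{itemize}
In particular, for fixed $\ga$, an inequality $\delta\ge c_\ga\cA^2$ with $c_\ga>0$ holds if and only if $N=2$, $\ga=0$ or $\ga\ge\ga^\star$.
\end{theorem}
\begin{proof}
The function $\Psi_\ga$ is nondecreasing, and $\Psi_\ga(La)\le C_L\Psi_\ga(a)$ for $L\ge1$, with $C_L$ independent of $\ga$. So (ii) follows from Lemma \ref{lem:upper}. The last assertion follows from (i), (ii) and \eqref{Psi}, since $\cA$ is bounded.

We prove (i). As $\cA$ is bounded and $\Psi_\ga(a)\le a^2$, we may assume that $\delta=\delta(\Om)$ is below a fixed small constant. By \eqref{split} and Lemma \ref{lem:center}, there are $z_\pm\in\Sigma$ such that the sets $\Om_\pm-z_\pm$ are centered. If $\ga=0$ or $|z_+-z_-|\le g$, then $\cA(\Om)\le C\sqrt\delta$ and we are done. Otherwise, after an isometry that preserves both half-spaces, $z_-=0$ and $z_+=z_t$ for some $t>0$. By Lemma \ref{lem:rigid} and \eqref{split},
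\begin{equation}\label{At}
\cA(\Om)\le\mu(t)+C\sqrt\delta,\qquad \cH(A_+\setminus A_-)\le\delta/\ga .
\end{equation}
Using \eqref{wc} with $\phi=1$ on both sides, we get
\begin{equation}\label{crude}
\cH(D^t\setminus D_-)\le C\sqrt\delta+\delta/\ga .
\end{equation}
If $t\ge r_0$, the left side is at least $c$. Then $\delta\ge c\ga$, and (i) follows because $\Psi_\ga(a)\le\ga a$.

Let $t<r_0$. We claim that
\begin{equation}\label{claim}
\Psi_\ga(t)\le C\delta .
\end{equation}
This implies (i), since by \eqref{At} either $\cA(\Om)\le C\sqrt\delta$ or $\cA(\Om)\le Ct$. For $N=2$, the left side of \eqref{crude} equals $t$, and the claim follows.

For $N\ge3$, take a test density $q$ and put $Q=q(x''/\eps)\chi_{\{x_2>g+t\}}$. For small $\eps$, Proposition \ref{prop:trace} applies to $\Om_-$ with $p=g+t$ and to $\Om_+-z_t$ with $p=0$. We also have
\[
\int_\Sigma(\chi_{D^t}-\chi_{D_-})Q=\int q(x''/\eps)\,o_t(x'')\,dx'',\qquad \int_\Sigma(\chi_{A_+}-\chi_{A_-})Q\le\|q\|_\infty\,\delta/\ga .
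\]
Put $k_\pm=\rho_\pm\sin^2\te_\pm$ and $1/k=1/k_-+1/k_+$. For $\ga<\ga^\star$ this agrees with \eqref{constants}. By \eqref{split} and the Cauchy--Schwarz inequality, $\sqrt{\dd_-}/\sin\te_-+\sqrt{\dd_+}/\sin\te_+\le\sqrt{\delta/k}$. Altogether, for $\eps\le\eps_0(q,\eta)$,
\begin{equation}\label{key}
\int q(x''/\eps)\,o_t(x'')\,dx''\le(1+\eta)\sqrt{\frac{2\delta I_\eps(q)}k}+C_{q,\eta}\Big(1+\frac1\ga\Big)\delta .
\end{equation}
Fix $q$ and $\eta=1$, and take $\eps=c_1\eps_\ga(t)$. If $c_1$ is a small enough constant, then $\eps\le\eps_0$, and $o_t\ge t/2$ for $|x''|\le\eps$ by \eqref{overlap}. So \eqref{key} gives
\[
t\eps^m\le C\eps^m\sqrt{\delta/\capa(\eps)}+C\delta+C\delta/\ga ,
\]
whence $\delta\ge c\min\{t^2\capa(\eps),\,t\eps^m,\,\ga t\eps^m\}$. The middle term can be dropped, since $t\le C\eps$ and $\eps\capa(\eps)\le\eps^m$. This proves \eqref{claim}.
\end{proof}

\begin{theorem}\label{main2}
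Let $N\ge3$ and $0<\ga<\ga^\star$. With the notation of \eqref{asymp} and \eqref{constants},
\[
\lim_{a\to0}\frac{\Theta_\ga(a)}{\cE(a/(2b))}=k .
\]
\end{theorem}
\begin{proof}
Here $\ga$ is fixed and constants may depend on it. Note that $g>0$, and that $\Psi_\ga(t)$ is comparable to $\cE(t)=o(t^2)$ as $t\to0$.

\emph{Lower bound.} Let $a\to0$, and take admissible sets with $\cA\ge a$ and $\delta\le C\cE(a)$. By Theorem \ref{main1}(ii), only such sets matter. Since $\delta=o(a^2)$, in the proof of Theorem \ref{main1} we must be in the case $z_+=z_t$ with $0<t<r_0$. By \eqref{At} and \eqref{claim},
\[
t\ge(1-o(1))\frac a{2b},\qquad t\to0,\qquad \delta\le C\cE(t).
\]
Fix $q$ and $\eta$. If $m=1$, take $\eps=\sqrt t/\log(1/t)$. Then the left side of \eqref{key} is $(1+o(1))t\eps\int q$, and $\delta=o(t\eps)$. Hence
\[
(1+\eta)^2\delta\ge(1-o(1))\frac{\pi kt^2}{2\log(1/\eps)}=(1-o(1))\,k\,\cE(t).
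\]
If $m\ge2$, take $\eps=\eps_t$. By \eqref{overlap} and \eqref{scale}, the left side of \eqref{key} is $t\eps^m(\int q\cO+o(1))$, and again $\delta=o(t\eps^m)$. Hence
\[
(1+\eta)^2\delta\ge(1-o(1))\,\frac k2\,t^2\eps_t^{m-1}\,\frac{(\int q\cO)^2}{I(q)} .
\]
When $q$ tends uniformly to $q^*$, the last quotient tends to $I^*$ by Lemma \ref{lem:hertz}. In both cases, letting $\eta\to0$ shows that the lower limit in the statement is at least $k$.

\emph{Upper bound.} Fix $\eta>0$ and let $t\to0$; constants may now depend on $\eta$. By \eqref{sector}, the points of $D^t\setminus D_-$ satisfy $|x''|\le L\sqrt t$ and $x_2=r_-+O(t)$, for some constant $L$. Define a function on the half-space by
\[
w_t(\xi)=\begin{cases}(1+\eta)\,t\min\Big\{1,\dfrac{\log_+(\sigma_0/|\xi|)}{\log(\sigma_0/(L\sqrt t))}\Big\}&\text{if }m=1,\\[3mm] (1+\eta)\,t\,\big(W(\xi/\eps_t)-\eta'\big)_+&\text{if }m\ge2.\end{cases}
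\]
Here $\eta'>0$ is so small that $(1+\eta)(W(0,\cdot)-\eta')_+>\cO$ on $\RR^m$. This is possible because $W(0,\cdot)\ge\cO$ and $W$ has a positive minimum on the compact set $\{\cO\ge0\}$. For small $t$, the function $w_t$ is supported in $\{|\xi|\le\sigma_0\}$, and $0\le w_t\le Ct$, $|\nabla w_t|\le C\sqrt t$. By direct computation if $m=1$, and by \eqref{scale} if $m\ge2$,
\begin{gather}
w_t(0,\xi'')\ge t-\frac\kappa2|\xi''|^2+ct\qquad\text{for }|\xi''|\le L\sqrt t,\label{above}\\
\frac12\int|\nabla w_t|^2\le\big((1+\eta)^2+o(1)\big)\cE(t),\qquad \int\big(w_t^2+|\xi||\nabla w_t|^2\big)=o(\cE(t)).\label{wenergy}
\end{gather}
Let $\Xi_\pm$ be the charts \eqref{chart} of the two caps. Apply Lemma \ref{lem:deform}(i) with
\[
\psi_\pm\circ\Xi_\pm=\mp\frac k{k_\pm r_\pm}\,w_t
\]
to obtain sets $\widetilde K_\pm$, and put $\Om=\widetilde K_-\cup(\widetilde K_++z_t)$.

We check that the traces of $\Om$ are nested. Since $A_+\subset D^t$ and $D_-\subset A_-$, it is enough to consider $x\in A_+\setminus D_-$. For such $x$,
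\[
|x|=|x-z_t|+g+t-\frac\kappa2|x''|^2+O(t^2).
\]
The radial projections of $x$ onto $\pa D_-$ and $\pa D^t$ change $x''$ by $O(t^{3/2})$, and so change $w=w_t(0,x'')$ by $O(t^2)$. The condition $x\in A_+$ thus gives $|x-z_t|<r_+-\frac k{k_+}w+O(t^2)$. By \eqref{above} and $k/k_-+k/k_+=1$,
\[
|x|<r_-+\frac k{k_-}w-ct+O(t^2)<r_-e^{\psi_-(x)}
\]
for small $t$. So $x\in A_-$, and $A_+\subset A_-$.

As $\ga=\lambda$, only the first two terms of \eqref{split} remain. At the center of each chart, $h=r_\pm\sin\te_\pm$. Lemma \ref{lem:deform}(i) and \eqref{wenergy} therefore give
\[
\delta(\Om)\le\Big(\frac{k^2}{k_-}+\frac{k^2}{k_+}\Big)\frac12\int|\nabla w_t|^2+o(\cE(t))\le\big((1+\eta)^2+o(1)\big)\,k\,\cE(t).
\]
Also $|\Om\sd\Om^t|=o(t)$, so $\cA(\Om)=(2b+o(1))t$ by Lemma \ref{lem:rigid}. The choice $t=(1+\eta)a/(2b)$ makes $\cA(\Om)\ge a$ for small $a$. Letting $\eta\to0$ completes the proof.
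\end{proof}

\end{document}
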